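\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EXP}{{\rm EXP}}
\newcommand{\id}{{\rm id}}
\newcommand{\ball}{{\bf B}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the splitting lemmas\\ for the Finsler energy on $H^1$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of G.~Lu's splitting lemmas for the energy of a
Finsler metric in the $H^1$-topology, at a critical point and along a critical orbit.
After the usual finite-dimensional reduction, the change of variables multiplies the
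positive component by a number $\lambda$ and the negative component by $1/\lambda$.
The intermediate value theorem supplies $\lambda$. The proof works for $C^2$ metrics
and in every dimension.
\end{abstract}

\section{Introduction and results}\label{sec:1}

Throughout, $M$ is a smooth manifold of dimension $n\ge1$, $g$ is a smooth Riemannian
metric on $M$, and $F$ is a Finsler metric of class $C^k$, $2\le k\le\infty$. Thus
$F:TM\to[0,\infty)$ is positively homogeneous of degree one, and off the zero section
$F^2$ is $C^k$ with positive definite fiber Hessian. Put $I=[0,1]$. For a submanifold
$N\subset M\times M$, let $\Lambda_N(M)$ be the Hilbert manifold of $H^1$-curves
$\gamma:I\to M$ with $(\gamma(0),\gamma(1))\in N$, and let ${\cal X}_N$ be the Banach
manifold of $C^1$-curves with the same boundary condition. On $T_\gamma\Lambda_N(M)$ we use
the inner product
\begin{equation}\label{e:inner}
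\langle\xi,\eta\rangle=\int_0^1\bigl(m^2g(\xi,\eta)
+g(\nabla^g_{\dot\gamma}\xi,\nabla^g_{\dot\gamma}\eta)\bigr)\,dt
\end{equation}
and its norm $\|\cdot\|$. Here $m>0$ is fixed. The standard choice is $m=1$, and other
values occur in the study of iterated geodesics. The energy
$$
{\cal L}:\Lambda_N(M)\to\R,\qquad {\cal L}(\gamma)=\int_0^1F^2(\gamma,\dot\gamma)\,dt,
$$
is $C^1$. Its nonconstant critical points are $C^k$ geodesics with nowhere vanishing
velocity (see \cite{Me,CaJaMa3}; the argument is recalled in Section~\ref{sec:4}).

In general ${\cal L}$ is not twice differentiable \cite{AbSc,Ca}, so the splitting lemma of
Gromoll and Meyer \cite{GM} does not apply to it. Caponio, Javaloyes and Masiello
\cite{CaJaMa1,CaJaMa2} and Lu \cite{Lu3} computed critical groups with the help of
splitting lemmas in the $C^1$-topology. The splitting lemmas for ${\cal L}$ in the
$H^1$-topology are the main results of Lu's paper \cite{Lu}, where $k\ge5$ and $n\ge2$.
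The proof given there is the only one we know. It uses the Sard--Smale theorem to move
paths of curves away from curves with a zero of the velocity, and it estimates the second
variation along such paths by the methods of \cite{Lu1,Lu2}. It then applies a
parameterized version \cite[Theorem~A.1]{Lu2} of the Morse--Palais lemma of Duc, Hung and
Khai \cite{DHK}. For critical orbits the analysis is carried out a second time.

The proof below uses none of these tools. It has two steps.
\begin{itemize}
\item The energy increases at a definite rate along the hyperbolas
$\lambda\mapsto\lambda u^++\lambda^{-1}u^-$, where $u^\pm$ lie in the positive and negative
spaces of the Hessian (Proposition~\ref{prop:est}). To prove this we vary the position
first and the velocity afterwards. At each time the zero section is then met at most once,
and it does no harm.
\item Each point can therefore be moved along its hyperbola until the energy takes the
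value required by the normal form (Lemma~\ref{lem:slide}). This motion is the homeomorphism.
\end{itemize}

As in \cite{Lu}, the main boundary conditions are the following.

\noindent{\bf Case 1.} $N=M_0\times M_1$, with $g$ chosen so that the submanifolds $M_0$ and
$M_1$ are totally geodesic near the end points of the critical curve.

\noindent{\bf Case 2.} $N$ is the graph of an isometry $\mathbb I$ of $(M,g)$. This includes
every isometry of $(M,F)$ that preserves some Riemannian metric.

\vspace{2mm}
\noindent{\bf Notation.} $\ball_r(E)$ is the open ball of radius $r$ about the origin of a
normed space $E$. The letter $C$ stands for positive constants that may change from line to line.

\subsection{The case of a critical point}\label{sec:1.1}

Let $\gamma_0$ be a nonconstant critical point of ${\cal L}$. Assume that $N$ is totally
geodesic for $g\oplus g$ near $(\gamma_0(0),\gamma_0(1))$, as it is in Cases 1 and 2. Put
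$$
H=T_{\gamma_0}\Lambda_N(M),\qquad X=T_{\gamma_0}{\cal X}_N,\qquad
\|\xi\|_X=\sup|\xi|+\sup|\nabla^g_{\dot\gamma_0}\xi|.
$$
The exponential map of $g$ gives a chart $\EXP_{\gamma_0}(\xi)(t)=\exp_{\gamma_0(t)}\xi(t)$,
and we study
$$
f={\cal L}\circ\EXP_{\gamma_0}
$$
near $0\in H$.

The statement uses the usual Lyapunov--Schmidt reduction, which we also prove below. The
gradient $\nabla f$ restricts to a $C^{k-1}$ map ${\cal A}$ from a neighborhood of $0$ in $X$
to $X$, and $d{\cal A}(0)$ extends to a self-adjoint Fredholm operator $B$ on $H$. Let
$$
H=H^-\oplus H^0\oplus H^+,\qquad \xi=\xi^-+\xi^0+\xi^+,\qquad \xi^\star=P^\star\xi,
$$
be the orthogonal decomposition into the negative, null and positive spectral subspaces of $B$.
The space $H^-\oplus H^0$ is finite-dimensional and lies in $X$. Near $0\in H^0$ there is a
unique $C^{k-1}$ map $h$ with values in $(H^-\oplus H^+)\cap X$ such that
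\begin{equation}\label{e:h}
h(0)=0,\qquad dh(0)=0,\qquad (\id-P^0){\cal A}(z+h(z))=0 .
\end{equation}
The function ${\cal L}^\circ(z)=f(z+h(z))$ is $C^k$, and its first two derivatives vanish at $0$.

\begin{theorem}\label{th:point}
There is $K>1$ such that, for every sufficiently small $\delta>0$, there is a function
$\lambda:\ball_\delta(H)\to[1/K,K]$ for which
\begin{equation}\label{e:psi}
\psi(\xi)=\xi^0+h(\xi^0)+\lambda(\xi)\,\xi^++\lambda(\xi)^{-1}\xi^-
\end{equation}
is a homeomorphism of $\ball_\delta(H)$ onto an open neighborhood of $\psi(0)=0$ in $H$, and
\begin{equation}\label{e:split}
{\cal L}\circ\EXP_{\gamma_0}\circ\psi(\xi)=\|\xi^+\|^2-\|\xi^-\|^2+{\cal L}^\circ(\xi^0)
\qquad\forall\xi\in\ball_\delta(H).
\end{equation}
The image of $\ball_\delta(H^-\oplus H^0)$ under $\psi$ lies in $X$, and $\psi$ maps this
ball homeomorphically onto its image also for the topology of $X$. On $\ball_\delta(H^0)$ we have
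$\psi(z)=z+h(z)$, which is a $C^{k-1}$ embedding into $X$ and into $H$.
\end{theorem}

This contains \cite[Theorems 1.1 and 1.5]{Lu}. Formula (\ref{e:psi}) also gives the
restriction property of \cite[Theorem~1.4]{Lu}, in the following form.

\begin{theorem}\label{th:restrict}
Let $\tilde H\subset H$ be a closed subspace in which $\tilde H\cap X$ is dense, and suppose
that $\nabla f(\xi)\in\tilde H$ for all small $\xi\in\tilde H$. Then $\tilde H$ is invariant
under $B$, $P^-$, $P^0$ and $P^+$. For small $\delta$, the map $\psi$ restricts to a
homeomorphism of $\ball_\delta(\tilde H)$ onto an open neighborhood of $0$ in $\tilde H$.
\end{theorem}

\subsection{The case of a critical orbit}\label{sec:1.2}

Let $\mathbb I$ be an isometry of both $g$ and $F$, and let $N$ be its graph. Restriction to
$I$ identifies
$$
\Lambda(M,\mathbb I)=\{\gamma\in H^1_{\rm loc}(\R,M)\mid
\gamma(t+1)=\mathbb I(\gamma(t))\ \forall t\}
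$$
with $\Lambda_N(M)$. Let ${\cal X}$ be the Banach manifold of its elements that are $C^1$ on
$\R$. The translations $(s\cdot\gamma)(t)=\gamma(t+s)$ define a continuous $\R$-action on
these two manifolds and on their tangent bundles. It preserves ${\cal L}$ and (\ref{e:inner}).

Let $\gamma_0$ be a nonconstant critical point that is a closed geodesic, with least period
$p$, so that ${\cal O}=\R\cdot\gamma_0$ is a circle. We do not assume that ${\cal O}$ is
isolated. Let $N{\cal O}$ be its normal bundle, with fibers $N{\cal O}_\gamma=\dot\gamma^\perp$,
and put $XN{\cal O}=N{\cal O}\cap T_{\cal O}{\cal X}$. Let ${\cal A}_\gamma$ be the gradient of
${\cal L}\circ\EXP_\gamma|_{N{\cal O}_\gamma}$, and let $B_\gamma$ be the self-adjoint operator
on $N{\cal O}_\gamma$ that extends the derivative at $0$ of
${\cal A}_\gamma|_{XN{\cal O}_\gamma}$. The spectral subspaces of the $B_\gamma$ give a decomposition
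$$
N{\cal O}={\bf H}^-\oplus{\bf H}^0\oplus{\bf H}^+,\qquad u=u^-+u^0+u^+ .
$$
For a subbundle ${\bf V}\subset N{\cal O}$, write ${\bf V}(\varrho)$ for the set of its vectors
with $\|u\|<\varrho$.

\begin{theorem}\label{th:orbit}
For every sufficiently small $\varrho>0$ there is an $\R$-equivariant $C^{k-2}$ fiber map
$\mathfrak h:{\bf H}^0(\varrho)\to({\bf H}^-\oplus{\bf H}^+)\cap XN{\cal O}$, of class
$C^{k-1}$ on each fiber, with $\mathfrak h_\gamma(0)=0$ and
${\cal A}_\gamma(z+\mathfrak h_\gamma(z))\in{\bf H}^0_\gamma$. There is also an
$\R$-equivariant fiber-preserving homeomorphism $\Upsilon$ of $N{\cal O}(\varrho)$ onto an
invariant open neighborhood of the zero section of $N{\cal O}$ such that
$$
{\cal L}\circ\EXP_\gamma\circ\Upsilon_\gamma(u)=\|u^+\|^2-\|u^-\|^2+
{\cal L}\circ\EXP_\gamma\bigl(u^0+\mathfrak h_\gamma(u^0)\bigr)
\qquad\forall(\gamma,u)\in N{\cal O}(\varrho).
$$
It has the following properties.
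\begin{description}
\item[(i)] $\Upsilon_\gamma(u)=u^0+\mathfrak h_\gamma(u^0)+\lambda u^++\lambda^{-1}u^-$ with
$\lambda=\lambda(\gamma,u)>0$. In particular $\Upsilon_\gamma(0)=0$. The vector
$\Upsilon_\gamma(u)$ lies in ${\bf H}^-\oplus{\bf H}^+$ exactly when $u^0=0$, and in ${\bf H}^-$
exactly when $u^0=u^+=0$.
\item[(ii)] On ${\bf H}^0(\varrho)$, $\Upsilon$ is a $C^{k-2}$ bundle embedding into
$XN{\cal O}$ and into $N{\cal O}$.
\item[(iii)] $\Upsilon$ maps $({\bf H}^-\oplus{\bf H}^0)(\varrho)$ into $XN{\cal O}$,
homeomorphically onto its image also for the topology of $XN{\cal O}$.
\end{description}
\end{theorem}

For $m=1$ this contains \cite[Theorem~1.7]{Lu}. Applied to $\mathbb I^m$ with an integer
weight $m$, it contains \cite[Theorem~1.8]{Lu}.

\subsection{Concluding remarks}\label{sec:1.3}

Several ingredients are known. The chart and the bounds (\ref{e:L}) are those used in
\cite{CaJaMa2,Lu}, and the reduction in $C^1$ is the one in \cite{CaJaMa1,Lu1,Lu}. At the points
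$z+h(z)$, the second inequality of Proposition~\ref{prop:est} is
\cite[Proposition~2.7(ii)]{Lu}. Related inequalities at nondegenerate critical points are due to
Abbondandolo and Schwarz \cite[Lemma~4.1]{AbSc} and, for Finsler metrics, to Caponio, Javaloyes
and Masiello \cite{CaJaMa2}. The weak convergence argument that ends our proof of it is of a
standard kind; compare \cite[Lemma~2.2]{ACS}.

Monotonicity along a hyperbolic linear flow has long served as a definition of nondegeneracy in
Banach spaces \cite{Uh,Ch}. Our flow appears in that role in the work of Asselle, Cingolani and
Starostka \cite{AS,ACS}. Moving points along trajectories to a prescribed level of a Lyapunov
function is also a classical device \cite[\S22]{Ar}. What we add is the observation that this
monotonicity and a quadratic bound already give the exact normal form, together with a direct
proof of the monotonicity that needs no genericity argument.

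We treat only the splitting lemmas. For their consequences, namely the shifting theorems and
the extension of the Grove--Tanaka theorem to Finsler manifolds, see \cite{Lu}.

\vspace{2mm}
\noindent{\bf Organization of this paper.} Theorems~\ref{th:point} and~\ref{th:restrict} are
proved in Section~\ref{sec:2}, and Theorem~\ref{th:orbit} is deduced in Section~\ref{sec:3}.
Section~\ref{sec:4} contains the routine regularity arguments.

\section{Proofs of Theorems~\ref{th:point} and~\ref{th:restrict}}\label{sec:2}

\subsection{Proof of Theorem~\ref{th:point}}

\subsubsection{The estimate in a chart}\label{sec:2.1.1}

Choose a parallel orthonormal frame $e(t):\R^n\to T_{\gamma_0(t)}M$; it is $C^k$ in $t$.
It identifies $H$ with $\{\xi\in H^1(I,\R^n)\mid(\xi(0),\xi(1))\in V\}$ for a linear subspace
$V\subset\R^{2n}$, and $X$ with $H\cap C^1(I,\R^n)$. The covariant derivative becomes $d/dt$. Put
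$$
\phi(t,x)=\exp_{\gamma_0(t)}(e(t)x),\qquad
Y(t,x,v)=\partial_t\phi(t,x)+\partial_x\phi(t,x)v,\qquad L=F^2(\phi,Y).
$$
We write $\hat\xi=(\xi,\dot\xi)$ and $DL=(L_x,L_v)$. Then $f(\xi)=\int_0^1L(t,\hat\xi)\,dt$.

Since $Y(t,0,0)=\dot\gamma_0(t)\ne0$, there is $\rho>0$ such that $\partial_x\phi$ is invertible
for $|x|\le\rho$, and $Y\ne0$ for $|x|,|v|\le\rho$. From now on $|x|\le\rho$. The function $F^2$
is $C^1$ on $TM$, and $\phi$ and its $x$-derivatives are $C^k$. Hence $DL$ is continuous
everywhere, and it is $C^{k-1}$ where $Y\ne0$. The chain rule and the homogeneity and convexity
of $F^2$ give $c>0$ with
\begin{equation}\label{e:L}
c\,\id\le L_{vv}\le C\,\id,\qquad |L_{xv}|\le C(1+|v|)\qquad\hbox{where }Y\ne0 .
\end{equation}
Integrating in $v$ gives $|L_v|\le C(1+|v|)$ and $|L_x|\le C(1+|v|^2)$. By dominated convergence,
$f$ is $C^1$ near $0\in H$, with
\begin{equation}\label{e:grad}
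\langle\nabla f(\xi),\eta\rangle=\int_0^1DL(t,\hat\xi)\cdot\hat\eta\,dt .
\end{equation}
Let $W_0(t)=D^2L(t,0,0)$ and $\Gamma_0(t)=L_{vv}(t,0,0)$. Define a bounded self-adjoint
operator $B$ on $H$ by
$$
\langle B\xi,\eta\rangle=\int_0^1W_0\hat\xi\cdot\hat\eta\,dt .
$$
In the next lemma the spaces are complexified when $\mu$ is not real.

\begin{lemma}\label{lem:reg}
{\rm(i)} $\nabla f$ restricts to a $C^{k-1}$ map ${\cal A}$ from a neighborhood of $0$ in $X$
to $X$, and $d{\cal A}(0)=B|_X$.

{\rm(ii)} The spectrum of $B$ in $(-\infty,c)$ consists of isolated eigenvalues of finite multiplicity.

{\rm(iii)} If $\xi\in H$, ${\rm Re}\,\mu<c$ and $(B-\mu)\xi\in X$, then $\xi\in X$.
\end{lemma}

The proof is in Section~\ref{sec:4}. By (ii) and (iii), $H^-\oplus H^0$ is a finite-dimensional
subspace of $X$, so the projections $P^\star$ are bounded on $X$. Put
$$
E=H^+\oplus H^-,\qquad u^*=u^+-u^-\quad(u\in E).
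$$
By (ii) there is $a_0>0$ with $\langle Bu,u^*\rangle\ge a_0\|u\|^2$ on $E$.

To construct $h$, consider
$$
\Theta=P^0+(\id-P^0){\cal A}.
$$
Its derivative at $0$ is $P^0+B$. This operator is invertible on $H$, and hence on $X$ by (iii).
So $\Theta$ is a $C^{k-1}$ diffeomorphism of some ball $\ball_{r_0}(X)$ onto a neighborhood of
$0$ in $X$. For $z\in H^0$, the equation $\Theta(\xi)=z$ says that $\xi^0=z$ and
$(\id-P^0){\cal A}(\xi)=0$. Thus $h(z)=\Theta^{-1}(z)-z$ is the unique local solution of
(\ref{e:h}); here $dh(0)=0$ because $(P^0+B)z=z$. The gradient of ${\cal L}^\circ$ is
$P^0{\cal A}(z+h(z))$. Hence ${\cal L}^\circ$ is $C^k$ and $d{\cal L}^\circ(0)=0$, while
$d^2{\cal L}^\circ(0)=0$ because $P^0B=0$.

\begin{proposition}\label{prop:est}
There are $r,a,b>0$ such that, for all $w\in\ball_r(X)$ and $u\in\ball_r(E)$,
$$
\|\nabla f(w+u)-\nabla f(w)\|\le b\|u\|,\qquad
\langle\nabla f(w+u)-\nabla f(w),u^*\rangle\ge a\|u\|^2 .
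$$
\end{proposition}

\begin{proof}
{\bf Step 1.} Take $r$ so small that $|w|+|u|\le\rho$ and $|\dot w|\le\rho$ on $I$. For almost
every $t$, join $(w,\dot w)$ to $(w+u,\dot w+\dot u)$ by two segments through $(w+u,\dot w)$.
On the first segment $Y\ne0$. On the second, $Y$ is an affine function that is not identically
zero, so it vanishes at most once. There $DL$ is continuous and $\partial_vDL$ is bounded, by
(\ref{e:L}). The fundamental theorem of calculus therefore gives
$$
DL(t,\hat w+\hat u)-DL(t,\hat w)=W(t)\hat u,
$$
where $W$ is the $2n\times2n$ matrix
$$
W(t)=\left(\int_0^1\partial_xDL(t,w+\sigma u,\dot w)\,d\sigma\ \Bigm|\
\int_0^1\partial_vDL(t,w+u,\dot w+\sigma\dot u)\,d\sigma\right).
$$
Its $vv$-block $\Gamma$ is symmetric, with $c\,\id\le\Gamma\le C\,\id$. For every $\epsilon>0$
there is $C_\epsilon$, independent of $t$, $w$ and $u$, such that
$$
|W(t)-W_0(t)|\le\epsilon+C_\epsilon\bigl(|\hat w(t)|+|\hat u(t)|\bigr).
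$$
Indeed, when $|\hat w(t)|+|\hat u(t)|$ is small this follows from the uniform continuity of $D^2L$
near $I\times\{0\}$. Otherwise it follows from the bound $|W(t)|\le C(1+|\dot u(t)|)$ given by
(\ref{e:L}). Consequently $\|W-W_0\|_{L^2}\to0$ as $\|w\|_X+\|u\|\to0$.

In $(W-W_0)\hat u\cdot\hat\eta$, every term outside the $vv$-block contains $u$ or $\eta$
undifferentiated. Since $H$ embeds in $C^0$, (\ref{e:grad}) yields, for all $\eta\in H$,
\begin{equation}\label{e:secant}
\langle\nabla f(w+u)-\nabla f(w),\eta\rangle
=\langle Bu,\eta\rangle+\int_0^1(\Gamma-\Gamma_0)\dot u\cdot\dot\eta\,dt+o(1)\|u\|\,\|\eta\|,
\end{equation}
where $|o(1)|\le C\|W-W_0\|_{L^2}$. This proves the first inequality.

{\bf Step 2.} Fix $0<a<\min\{a_0,c\}$. Suppose that the second inequality fails along sequences
$w_j\to0$ in $X$ and $0\ne u_j\to0$ in $E$, and let $\Gamma_j$ be the corresponding blocks. After
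passing to a subsequence, $\Gamma_j\to\Gamma_0$ almost everywhere and
$$
u_j/\|u_j\|=y+d_j,\qquad y\in E,\quad d_j\rightharpoonup0\ \hbox{ in }H .
$$
Then $d_j\to0$ uniformly, so $\|y\|^2+\|\dot d_j\|_{L^2}^2\to1$. Also
$d_j^*-d_j=-2d_j^-\to0$ in $H$, since $\dim H^-<\infty$. By dominated convergence,
$(\Gamma_j-\Gamma_0)\dot y$ and $(\Gamma_j-\Gamma_0)\dot y^*$ tend to $0$ in $L^2$. Hence
(\ref{e:secant}) gives
\begin{align*}
\frac{\langle\nabla f(w_j+u_j)-\nabla f(w_j),u_j^*\rangle}{\|u_j\|^2}
&=\langle By,y^*\rangle+\langle Bd_j,d_j\rangle
+\int_0^1(\Gamma_j-\Gamma_0)\dot d_j\cdot\dot d_j\,dt+o(1)\\
&=\langle By,y^*\rangle+\int_0^1\Gamma_j\dot d_j\cdot\dot d_j\,dt+o(1)\\
&\ge a_0\|y\|^2+c\|\dot d_j\|_{L^2}^2+o(1).
\end{align*}
The last line exceeds $a$ for large $j$, a contradiction.
\end{proof}

\subsubsection{Sliding along hyperbolas}

For $u\in E$ and $\lambda>0$ put
$$
S_\lambda u=\lambda u^++\lambda^{-1}u^-,\qquad q(u)=\|u^+\|^2-\|u^-\|^2 .
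$$
Note that $S_\lambda^{-1}=S_{1/\lambda}$, and that $\|S_\lambda u\|\le K\|u\|$ for
$\lambda\in[1/K,K]$. The next lemma uses only that $E=H^+\oplus H^-$ is an orthogonal sum.

\begin{lemma}\label{lem:slide}
Let $Z$ be a topological space. Let $J:Z\times\ball_r(E)\to\R$ be continuous and differentiable
in the second variable, and suppose that for some $a,b>0$,
\begin{equation}\label{e:J}
|J(z,u)|\le b\|u\|^2,\qquad \partial_uJ(z,u)[u^*]\ge a\|u\|^2 .
\end{equation}
Choose $K>\max\{1,b\}$ with $\frac a2(K^2-K)-bK>1$. Then for $z\in Z$ and $0<\|u\|<r/K$ there is
exactly one $\lambda=\lambda(z,u)\in[1/K,K]$ with
$$
J(z,S_\lambda u)=q(u).
$$
Put $\lambda(z,0)=1$. If $\delta\le r/K^3$, then $\theta(z,u)=(z,S_{\lambda(z,u)}u)$ is a
homeomorphism of $Z\times\ball_\delta(E)$ onto an open subset of $Z\times E$.
\end{lemma}

\begin{proof}
Let $0<\|u\|<r/K$. Since $\frac{d}{d\lambda}S_\lambda u=\lambda^{-1}(S_\lambda u)^*$, on $[1/K,K]$ we have
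\begin{equation}\label{e:mono}
\frac{d}{d\lambda}J(z,S_\lambda u)\ge\frac a\lambda\|S_\lambda u\|^2>0 .
\end{equation}
The middle term is at least $a\lambda\|u^+\|^2$. Integrating from $\sqrt K$ to $K$, we get
\begin{align*}
J(z,S_Ku)&\ge-b\|S_{\sqrt K}u\|^2+\tfrac a2(K^2-K)\|u^+\|^2\\
&=\bigl(\tfrac a2(K^2-K)-bK\bigr)\|u^+\|^2-\tfrac bK\|u^-\|^2>q(u).
\end{align*}
The hypotheses are unchanged if we replace $J$ by $-J$ and exchange $H^+$ and $H^-$. Thus
\begin{equation}\label{e:bracket}
J(z,S_{1/K}u)<q(u)<J(z,S_Ku).
\end{equation}
By (\ref{e:mono}) and (\ref{e:bracket}), $\lambda(z,u)$ exists, is unique, and lies in $(1/K,K)$.

If $1/K\le\lambda'<\lambda(z,u)<\lambda''\le K$, the strict inequalities
$J(z,S_{\lambda'}u)<q(u)<J(z,S_{\lambda''}u)$ persist near $(z,u)$. So $\lambda$ is continuous
where $u\ne0$. Since $\|S_\lambda u\|\le K\|u\|$, the map $\theta$ is continuous on all of
$Z\times\ball_{r/K}(E)$.

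Now let $0<\|v\|<r/K^2$. Applying (\ref{e:bracket}) to $S_{1/K}v$ and to $S_Kv$ gives
$$
q(S_{1/K}v)<J(z,v)<q(S_Kv).
$$
As $q(S_\mu v)$ is strictly increasing in $\mu$, there is exactly one $\mu\in[1/K,K]$ with
$q(S_\mu v)=J(z,v)$. Put $\theta'(z,v)=(z,S_\mu v)$ and $\theta'(z,0)=(z,0)$. By the same argument
as for $\theta$, this map is continuous on $Z\times\ball_{r/K^2}(E)$.

For $\|u\|<r/K$ and $\|v\|<r/K^2$, the equations $\theta(z,u)=(z,v)$ and $\theta'(z,v)=(z,u)$ say
the same thing: $J(z,v)=q(u)$, and $v=S_\lambda u$ for some $\lambda\in[1/K,K]$. If
$\delta\le r/K^3$, then $\theta$ maps $Z\times\ball_\delta(E)$ into the domain of $\theta'$. So its
image is the open set $(\theta')^{-1}(Z\times\ball_\delta(E))$, and $\theta'$ is its inverse there.
\end{proof}

\subsubsection{Completing the proof of Theorem~\ref{th:point}}

Take $r,a,b$ from Proposition~\ref{prop:est} and $K$ from Lemma~\ref{lem:slide}. Let
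$\delta\le r/K^3$ be so small that $z+h(z)\in\ball_r(X)$ for all $z\in Z:=\ball_\delta(H^0)$. Put
$$
J(z,u)=f(z+h(z)+u)-f(z+h(z)),\qquad (z,u)\in Z\times\ball_r(E).
$$
Write $w=z+h(z)$. By (\ref{e:h}), $\nabla f(w)$ is orthogonal to $E$, so
$$
\partial_uJ(z,u)[\eta]=\langle\nabla f(w+u)-\nabla f(w),\eta\rangle\qquad\forall\eta\in E .
$$
Since $J(z,0)=0$, Proposition~\ref{prop:est} gives (\ref{e:J}). Let $\psi$ be the map $\theta$ of
Lemma~\ref{lem:slide} followed by $(z,v)\mapsto z+h(z)+v$. The latter is a homeomorphism of
$Z\times E$ onto the open set $Z+E\subset H$. Restricted to
$\ball_\delta(H)\subset Z\times\ball_\delta(E)$, the map $\psi$ is therefore a homeomorphism onto
an open set, and it satisfies (\ref{e:psi}) and (\ref{e:split}).

On $\ball_\delta(H^-\oplus H^0)$, the continuous map $\xi\mapsto\psi(\xi)-h(\xi^0)$ takes values
in the finite-dimensional space $H^-\oplus H^0\subset X$. Hence $\psi$ is continuous into $X$
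there. Its inverse is continuous for the topology of $H$, and so also for the finer topology of
$X$. Finally, $z\mapsto z+h(z)$ is $C^{k-1}$ and has the bounded linear left inverse $P^0$, so it
is an embedding. \qed

\subsection{Proof of Theorem~\ref{th:restrict}}

Put $\tilde X=\tilde H\cap X$, a closed subspace of $X$. The map ${\cal A}$ sends small elements
of $\tilde X$ into $\tilde X$. So $B\tilde X\subset\tilde X$, and $B\tilde H\subset\tilde H$ by
density. Since $B$ is self-adjoint, $\tilde H$ is also invariant under the $P^\star$ and under
$(P^0+B)^{-1}$. The inverse function theorem thus applies to $\Theta|_{\tilde X}$, and shows that
$h(z)\in\tilde H$ for small $z\in H^0\cap\tilde H$. By (\ref{e:psi}), for small $\delta$ we have
$\psi(\xi)\in\tilde H$ if and only if $\xi\in\tilde H$. Hence
$\psi(\ball_\delta(\tilde H))=\psi(\ball_\delta(H))\cap\tilde H$. \qed

\section{Proof of Theorem~\ref{th:orbit}}\label{sec:3}

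\noindent{\bf Step 1.} \textsf{The fiber over $\gamma_0$.} Extend the parallel frame $e$ to $\R$.
The frames $\mathbb I_*e(t)$ and $e(t+1)$ are both parallel and orthonormal, so
$\mathbb I_*e(t)=e(t+1)R$ for a constant $R\in O(n)$. Call a function $\xi:\R\to\R^n$
$R$-periodic if $\xi(t+1)=R\xi(t)$. Then $H=T_{\gamma_0}\Lambda(M,\mathbb I)$ is the space of
$R$-periodic $H^1_{\rm loc}$ functions. From $\phi(t+1,Rx)=\mathbb I(\phi(t,x))$ we get
\begin{equation}\label{e:per}
L(t+1,Rx,Rv)=L(t,x,v).
\end{equation}
In this section $X$ denotes $T_{\gamma_0}{\cal X}$, the space of $R$-periodic $C^1$ functions.
Lemma~\ref{lem:reg} holds for this $X$ too (Section~\ref{sec:4}), so the proof in
Section~\ref{sec:2} applies unchanged. It gives $h$ and $\psi$, with $\delta=\varrho$.

For small $s$, the critical point $s\cdot\gamma_0$ is represented in the chart by
$$
\xi_s(t)=e(t)^{-1}\exp_{\gamma_0(t)}^{-1}\gamma_0(t+s).
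$$
This is $C^2$ in $(s,t)$, so $s\mapsto\xi_s$ is a $C^1$ curve in $X$. Its velocity at $s=0$ is
$\zeta=e^{-1}\dot\gamma_0$. Differentiating ${\cal A}(\xi_s)=0$ gives $\zeta\in H^0$.

Now $N{\cal O}_{\gamma_0}=\zeta^\perp$, and ${\cal A}_{\gamma_0}$ is the orthogonal projection of
$\nabla f$ to $\zeta^\perp$. It follows that
$$
B_{\gamma_0}=B|_{\zeta^\perp},\qquad {\bf H}^\pm_{\gamma_0}=H^\pm,\qquad
{\bf H}^0_{\gamma_0}=H^0\cap\zeta^\perp,
$$
and that the restriction of $h$ to ${\bf H}^0_{\gamma_0}$ solves the equation required of
$\mathfrak h_{\gamma_0}$. Since $P^0\psi(\xi)=P^0\xi$, we have $\psi(\xi)\perp\zeta$ if and only
if $\xi\perp\zeta$. So $\psi$ restricts to a homeomorphism of $\ball_\varrho(\zeta^\perp)$ onto an
open subset of $\zeta^\perp$.

\vspace{2mm}
\noindent{\bf Step 2.} \textsf{Transport along the orbit.} Translation by $p$ acts linearly on $H$
and preserves $\|\cdot\|$, $\|\cdot\|_X$, $f$ and $\zeta$. It therefore commutes with $\nabla f$,
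$B$, the $P^\star$, $\Theta$ and $h$. It leaves $J$ and $q$ invariant, and hence also $\lambda$, by
uniqueness. So it commutes with $\psi$, and the formulas
$$
\mathfrak h_{s\cdot\gamma_0}(s\cdot z)=s\cdot h(z),\qquad
\Upsilon_{s\cdot\gamma_0}(s\cdot u)=s\cdot\psi(u)
$$
define equivariant fiber maps. Since the action is continuous,
$(s,u)\mapsto(s\cdot\gamma_0,s\cdot u)$ gives topological local trivializations of $N{\cal O}$
and of $XN{\cal O}$. In them $\Upsilon=\id\times\psi$ and $\mathfrak h=\id\times h$. Thus
Theorem~\ref{th:point} gives every assertion of Theorem~\ref{th:orbit}, with $C^0$ in place of
$C^{k-2}$. This settles the case $k=2$.

\vspace{2mm}
\noindent{\bf Step 3.} \textsf{Smoothness in the base point, for $k\ge3$.} Use the frame
$e(\cdot+s)$ along $s\cdot\gamma_0$. As $e(t+s)$ is $C^k$ in $(s,t)$, this gives $C^{k-1}$ local
trivializations of $T_{\cal O}\Lambda(M,\mathbb I)$ and $T_{\cal O}{\cal X}$, with fibers $H$ and
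$X$. In them the inner product does not depend on $s$, and the Lagrangian over $s\cdot\gamma_0$ is
$L(t+s,x,v)$. Let ${\cal A}_s$, $B_s$, $P_s^\star$, $\Theta_s$ be the associated objects of
Section~\ref{sec:2.1.1}. They are conjugate to ${\cal A}$, $B$, $P^\star$, $\Theta$ by
$\xi\mapsto\xi(\cdot+s)$, which is an isometry of $H$ and of $X$. In particular, the spectrum of
$B_s$ does not depend on $s$.

The map $(s,\xi)\mapsto{\cal A}_s(\xi)\in X$ is $C^{k-1}$ (Section~\ref{sec:4}), and $B_s$ is
$C^{k-2}$ in $s$ as an operator on $X$ and on $H$. If ${\rm Re}\,\mu<c$ and $\mu$ is not in the
spectrum, then $B_s-\mu$ is invertible on $X$, by Lemma~\ref{lem:reg}(iii). The Riesz projections
$$
P_s^\star=\frac1{2\pi i}\oint(\mu-B_s)^{-1}d\mu,\qquad\star=0,-,
$$
taken over fixed contours in ${\rm Re}\,\mu<c$, are therefore $C^{k-2}$ in $s$ on both spaces. So
is the orthogonal projection onto $\R\zeta(\cdot+s)$, because $\zeta$ is $C^{k-1}$. Hence
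$N{\cal O}$, $XN{\cal O}$ and the ${\bf H}^\star$ are $C^{k-2}$ bundles.

The map $(s,\xi)\mapsto(s,\Theta_s(\xi))$ is $C^{k-2}$ on $\R\times\ball_{r_0}(X)$. It is
injective and has an invertible derivative, since each $\Theta_s$ is conjugate to $\Theta$. So its
inverse is $C^{k-2}$, and so is $\mathfrak h_{s\cdot\gamma_0}(z)=\Theta_s^{-1}(z)-z$. On
${\bf H}^0(\varrho)$ the map $\Upsilon$ equals $\id+\mathfrak h$ and has the projection onto
${\bf H}^0$ as a left inverse. This proves (ii). \qed

\section{Regularity lemmas}\label{sec:4}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Define a bounded linear map $G:L^2(I,\R^{2n})\to H$ by
$$
\langle G(\alpha,\beta),\eta\rangle=\int_0^1(\alpha\cdot\eta+\beta\cdot\dot\eta)\,dt
\qquad\forall\eta\in H .
$$
Let $\chi=G(\alpha,\beta)$. Testing with $\eta\in C_c^\infty((0,1),\R^n)$ shows that
$\dot\chi-\beta$ has weak derivative $m^2\chi-\alpha\in L^2$, and so is continuous. Thus
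\begin{equation}\label{e:G}
G(\alpha,\beta)\in X\iff\beta\hbox{ has a continuous representative.}
\end{equation}
By the closed graph theorem, $G$ is bounded from $C^0$ to $X$.

(i) By (\ref{e:grad}), $\nabla f(\xi)=G(DL(\cdot,\hat\xi))$ for $\|\xi\|_X<\rho$. The function
$DL$ is $C^{k-1}$ for $|x|,|v|\le\rho$. By Taylor's formula and uniform continuity,
$\xi\mapsto DL(\cdot,\hat\xi)$ is a $C^{k-1}$ map from $\ball_\rho(X)$ to $C^0$, with derivative
$\xi\mapsto W_0\hat\xi$ at $0$. Since $B\xi=G(W_0\hat\xi)$, (i) follows.

(ii) The form $\int_0^1(\Gamma_0\dot\xi\cdot\dot\eta+cm^2\xi\cdot\eta)\,dt$ defines an operator
$\ge c\,\id$ on $H$. It differs from $B$ by a compact operator, because every remaining term
contains an undifferentiated factor and $H$ embeds compactly in $L^2$. Compact perturbations
preserve the essential spectrum, so that of $B$ lies in $[c,\infty)$.

(iii) We have $(B-\mu)\xi=G(\alpha,\beta)$ with $\alpha\in L^2$ and
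$$
\beta=\partial_xL_v(t,0,0)\,\xi+(\Gamma_0-\mu)\dot\xi .
$$
If $(B-\mu)\xi\in X$, then $\beta$ is continuous by (\ref{e:G}). The matrix $\Gamma_0(t)-\mu$ is
continuous in $t$ and invertible, by (\ref{e:L}). So $\dot\xi$ is continuous.

In the setting of Section~\ref{sec:3}, take $\alpha$ and $\beta$ to be $R$-periodic, and let
continuity mean continuity on $\R$. The integrands are then $1$-periodic, so $I$ may be replaced
by any interval of length one. Hence $\dot\chi-\beta$ is continuous on $\R$, and (\ref{e:G}) holds.
By (\ref{e:per}), both components of $DL(\cdot,\hat\xi)$ and of $W_0\hat\xi$ are $R$-periodic, so
the rest of the proof is the same. Since $DL$ is $C^{k-1}$ in all its variables, the argument for
(i) also shows that ${\cal A}_s(\xi)=G(DL(\cdot+s,\hat\xi))$ is $C^{k-1}$ in $(s,\xi)$.
\end{proof}

For completeness we check that the standard regularity of critical points needs only $k\ge2$.

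\begin{lemma}
A nonconstant critical point $\gamma$ of ${\cal L}$ is $C^k$, and $\dot\gamma$ has no zeros.
\end{lemma}

\begin{proof}
In local coordinates, the first variation shows that $\pi=\partial_yF^2(\gamma,\dot\gamma)$ has
weak derivative $\partial_xF^2(\gamma,\dot\gamma)\in L^1$, so $\pi$ is continuous. The Legendre
transform $(x,y)\mapsto(x,\partial_yF^2(x,y))$ is a homeomorphism, and it is a $C^{k-1}$
diffeomorphism off the zero section. Hence $\dot\gamma$ is continuous. Where $\dot\gamma\ne0$, the
pair $(\gamma,\pi)$ solves Hamilton's equations, whose right-hand side is $C^{k-1}$ and whose
Hamiltonian corresponds to $F^2$. There $\gamma$ is $C^k$ and its speed is locally constant. A
continuous nonnegative function on $I$ that is locally constant wherever it is positive must be
constant. As $\gamma$ is not constant, its speed is positive everywhere.
\end{proof}

\begin{thebibliography}{99}

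\bibitem{AbSc} A. Abbondandolo, M. Schwarz, A smooth pseudo-gradient for the Lagrangian action
functional. {\it Adv. Nonlinear Stud.} {\bf 9} (2009), 597--623.

\bibitem{Ar} V. I. Arnold, {\it Ordinary Differential Equations}. MIT Press, 1973.

\bibitem{ACS} L. Asselle, S. Cingolani, M. Starostka, Morse homology for strongly indefinite
functionals on Banach spaces. arXiv:2602.20863.

\bibitem{AS} L. Asselle, M. Starostka, A note on the Morse homology for a class of functionals in
Banach spaces involving the $p$-Laplacian. arXiv:2308.11227.

\bibitem{Ca} E. Caponio, The index of a geodesic in a Randers space and some remarks about the lack
of regularity of the energy functional of a Finsler metric.
{\it Acta Math. Acad. Paedagog. Nyh\'azi.} {\bf 26} (2010), 265--274.

\bibitem{CaJaMa1} E. Caponio, M. A. Javaloyes, A. Masiello, Morse theory of causal geodesics in a
stationary spacetime via Morse theory of geodesics of a Finsler metric.
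{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 27} (2010), 857--876.

\bibitem{CaJaMa2} E. Caponio, M. A. Javaloyes, A. Masiello, Addendum to \cite{CaJaMa1}.
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 30} (2013), 961--968.

\bibitem{CaJaMa3} E. Caponio, M. A. Javaloyes, A. Masiello, On the energy functional on Finsler
manifolds and applications to stationary spacetimes. {\it Math. Ann.} {\bf 351} (2011), 365--392.

\bibitem{Ch} K. C. Chang, {\it Infinite Dimensional Morse Theory and Multiple Solution Problems}.
Birkh\"auser, 1993.

\bibitem{DHK} D. M. Duc, T. V. Hung, N. T. Khai, Morse--Palais lemma for nonsmooth functionals on
normed spaces. {\it Proc. Amer. Math. Soc.} {\bf 135} (2007), 921--927.

\bibitem{GM} D. Gromoll, W. Meyer, On differentiable functions with isolated critical points.
{\it Topology} {\bf 8} (1969), 361--369.

\bibitem{Lu1} G. Lu, Corrigendum: The Conley conjecture for Hamiltonian systems on the cotangent
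bundle and its analogue for Lagrangian systems. {\it J. Funct. Anal.} {\bf 261} (2011), 542--589.

\bibitem{Lu2} G. Lu, The splitting lemmas for nonsmooth functionals on Hilbert spaces I.
{\it Discrete Contin. Dyn. Syst.} {\bf 33} (2013), 2939--2990.

\bibitem{Lu3} G. Lu, Methods of infinite dimensional Morse theory for geodesics on Finsler
manifolds. {\it Nonlinear Anal.} {\bf 113} (2015), 230--282.

\bibitem{Lu} G. Lu, Splitting lemmas for the Finsler energy functional on the space of
$H^1$-curves. {\it Proc. Lond. Math. Soc.} {\bf 113} (2016), 24--76. arXiv:1411.3209. Statement
numbers refer to the version of April 28, 2016.

\bibitem{Me} F. Mercuri, The critical points theory for the closed geodesics problem.
{\it Math. Z.} {\bf 156} (1977), 231--245.

\bibitem{Uh} K. Uhlenbeck, Morse theory on Banach manifolds.
{\it J. Funct. Anal.} {\bf 10} (1972), 430--445.

\end{thebibliography}
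\end{document}
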